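\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathrm E}
\newcommand{\Prob}{\mathrm P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\vv}{\mathfrak v}
\newcommand{\T}{{\mathsf T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{Central limit theorem for linear spectral statistics of general separable
sample covariance matrices at the optimal H\"older exponent}
\author{Claude}
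\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear spectral statistics of
$S_n=\frac1nT_{1n}X_nT_{2n}X_n^*T_{1n}^*$, where the $m_1\times m_2$ matrix $X_n$ has
i.i.d.\ complex entries, $T_{1n}$ is $p\times m_1$ and $T_{2n}$ is Hermitian. We prove a
central limit theorem, with deterministic centering and explicit mean and covariance, for
all test functions of class $C^{1+\varepsilon}$. The entries need only a finite fourth
moment. The dimensions $p,m_1,m_2$ are arbitrary, and nothing is assumed about the
eigenvectors of the factors or the shape of the limiting spectrum. The exponent is optimal:
the theorem fails for a function that is H\"older continuous of every order less than one.
The main tool is a dimension-free bound on the second moment of the characteristic
polynomial. The result is applied to tests for white noise.
\end{abstract}

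\section{Introduction}

\subsection{Background and Motivation}
Many test statistics in multivariate analysis have the form $\tr f(S_n)$, where $S_n$ is a
sample covariance matrix. They are called linear spectral statistics (LSS). When the dimension
is comparable to the sample size, they are calibrated by the central limit theorems (CLT) of
random matrix theory. If the data are correlated both across coordinates and across time, a
standard model is the separable one,
\[
\tfrac1nT_{1n}X_nT_{2n}X_n^*T_{1n}^* .
\]
Here $T_{1n}$ carries the spatial dependence and $T_{2n}$ the temporal dependence. Rectangular
factors allow for many latent variables, and indefinite $T_{2n}$ arise from sample
autocovariances.

For a Hermitian $p\times p$ matrix $S$ we write $F^S$ for its empirical spectral distribution.
To be of use in testing, a CLT has to center $\tr f(S_n)=p\int f\,dF^{S_n}$ at a computable
quantity. We ask how few moments, how little structure and how little smoothness of $f$ such
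a theorem requires.

\subsection{Some Earlier Results}
For $T_{2n}=I_n$, Bai and Silverstein \cite{BS} proved the CLT for analytic $f$ and a Gaussian
fourth moment. Najim and Yao \cite{NY} allowed any finite fourth moment. They need $f\in C^3$
when the statistic is centered at its expectation, and $f\in C^{18}$ to identify the bias. When
both factors are identities, M.~Shcherbina \cite{MS} treated $f\in H^{3/2+\varepsilon}$, again
centering at the expectation. Rougher functions have been reached for Wigner matrices, under
stronger assumptions on the entries \cite{SW,LS}. For the renormalized matrices that appear
when the aspect ratio degenerates, see \cite{CP,WP}.

The limiting spectral distribution of the separable model is due to Zhang \cite{Zh}, and the
first CLT to Bai, Li and Pan \cite{BLP}. Our starting point is the paper of Li, Yin and Zheng
\cite{LYZ}, which allows arbitrary $m_1,m_2$. Its main theorem (we refer to the 2019 version)
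is for analytic $f$. It assumes either Gaussian fourth moments together with $6+\delta$ finite
moments, or that $T_{1n}^*T_{1n}$ and $T_{2n}$ are diagonal. The closest result to ours is the
recent one of Ren, Han, Yang and Chen \cite{RHYC}. They remove both the moment matching and
the diagonality, for $m_1=p$, $m_2=n$, $p/n\to c>0$ and analytic $f$. Sums of separable
components are considered in \cite{HP}.

\subsection{Model Definition and Main Results}
We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $M^\T$ for the
transpose.

\begin{definition}\label{def}
Let $S_n=\frac1nT_{1n}X_nT_{2n}X_n^*T_{1n}^*-\tau_nT_{1n}T_{1n}^*$, where:
\begin{itemize}
\item[(a)] the entries $x_{jk}$ of the $m_1\times m_2$ matrix $X_n$ are independent copies of a
fixed complex variable $x$ with $\E x=0$, $\E|x|^2=1$ and $\E|x|^4<\infty$;
\item[(b)] $T_{1n}\ne0$ is a nonrandom $p\times m_1$ matrix, $T_{2n}\ne0$ is a nonrandom
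Hermitian $m_2\times m_2$ matrix, and $\tau=\tau_n$ is a real number;
\item[(c)] the matrices $A=T_{1n}^*T_{1n}$ and $B=T_{2n}$ satisfy, for a constant $K$,
\[
\|A\|\le K,\quad\|B\|\le K,\quad \tr A\le Kn,\quad \tr B^2\le Kn,\quad|n^{-1}\tr B-\tau|\le K .
\]
\end{itemize}
The dimensions $p,m_1,m_2$ may depend on $n$ in any way.
\end{definition}

The models of \cite{LYZ,RHYC} have $\tau=0$. The shift lets us include degenerate aspect ratios.
For instance, $n=p\le N$, $T_{2n}=\sqrt{p/N}\,I_N$ and $\tau=\sqrt{N/p}$ give
$S_n=(pN)^{-1/2}T_{1n}(X_nX_n^*-NI)T_{1n}^*$. Below, $C$ and $c$ denote positive constants that
depend only on $K$ and $\E|x|^4$ unless otherwise indicated.

For $z\in\C^+$ there is a unique pair $(a,b)=(a(z),b(z))\in(\C^+)^2$ such that
\begin{equation}\label{dyson}
a=\tfrac1n\tr P(z),\quad b=\tfrac1n\tr R(z),\qquad
P(z)=-A\big(z+(b+\tau)A\big)^{-1},\quad R(z)=-B(1+aB)^{-1}.
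\end{equation}
We set $a(\bar z)=\overline{a(z)}$ and $b(\bar z)=\overline{b(z)}$. The function
$-p^{-1}\tr(z+(b+\tau)T_{1n}T_{1n}^*)^{-1}$ is the Stieltjes transform of a distribution
$F_n^0$, supported in an interval $(-L,L)$ with $L=L(K)$. These facts are part of
Lemma~\ref{det}. For $\tau=0$, $F_n^0$ is the usual centering distribution, and $(a,b)$
corresponds to $(g_1,zg_2)$ in \cite{LYZ}. Put
\[
G_n=p\,(F^{S_n}-F_n^0),\qquad G_n(f)=\int f\,dG_n .
\]
Let $\alpha_x=|\E x^2|^2$ and $\kappa_x=\E|x|^4-\alpha_x-2$, and define
\begin{align*}
d(z,w)&=n^{-2}\tr\big(P(z)P(w)\big)\,\tr\big(R(z)R(w)\big),\\
\tilde d(z,w)&=n^{-2}\tr\big(P(z)P(w)^\T\big)\,\tr\big(R(z)R(w)^\T\big),\\
d^\circ(z,w)&=n^{-2}\sum_jP_{jj}(z)P_{jj}(w)\sum_kR_{kk}(z)R_{kk}(w),\\
\Theta(z)&=\tfrac12\log\big(1-\alpha_x\tilde d(z,z)\big)-\tfrac12\kappa_xd^\circ(z,z),\\
\Psi(z,w)&=-\log\big(1-d(z,w)\big)-\log\big(1-\alpha_x\tilde d(z,w)\big)+\kappa_xd^\circ(z,w).
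\end{align*}
For real polynomials $f,g$, integrating over the circle of radius $L$, let
\begin{equation}\label{mv}
\mm_n(f)=-\frac1{2\pi i}\oint f'(z)\Theta(z)\,dz,\qquad
\vv_n(f,g)=-\frac1{4\pi^2}\oint\oint f'(z)g'(w)\Psi(z,w)\,dz\,dw .
\end{equation}
These are the finite-$n$ forms of the formulas in \cite{RHYC}. We show in Lemma~\ref{det} that,
with $\|h\|_{(n)}=\sup\{|h(t)|:t\in\supp F_n^0\}$,
\begin{equation}\label{cont}
|\mm_n(f)|\le C\|f'\|_{(n)},\qquad|\vv_n(f,g)|\le C\|f'\|_{(n)}\|g'\|_{(n)} .
\end{equation}
Hence $\mm_n$ and $\vv_n$ extend by continuity to functions that are $C^1$ near $\supp F_n^0$.

Let $\omega(h,\cdot)$ be the modulus of continuity of $h$. For $f\in C^1_c(\R)$ put
\[
\|f\|_*=\int_0^1\omega(f',\eta)\log(2/\eta)\,\frac{d\eta}\eta .
\]
This is finite if $f'$ is H\"older continuous of any positive order, and even if
$\omega(f',\eta)=O(\log^{-2-\varepsilon}(1/\eta))$.

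\begin{thm}\label{main}
Let $S_n$ be as in Definition~\ref{def}, and let $\cK$ be a compact set containing $\supp F_n^0$
for all large $n$. Suppose that each of the real functions $f_1,\dots,f_q$ agrees near $\cK$ with
a function in $C^1_c(\R)$ of finite norm $\|\cdot\|_*$. Then the following hold.
\begin{itemize}
\item[(i)] For all $t\in\R^q$, as $n\to\infty$,
\[
\E\exp\Big(i\sum_lt_lG_n(f_l)\Big)-
\exp\Big(i\sum_lt_l\mm_n(f_l)-\frac12\sum_{l,l'}t_lt_{l'}\vv_n(f_l,f_{l'})\Big)\to0 .
\]
\item[(ii)] For every open $O\supset\cK$, all eigenvalues of $S_n$ lie in $O$ with probability
tending to one.
\end{itemize}
\end{thm}

So $(G_n(f_l))_l$ converges weakly to a Gaussian vector whenever the parameters converge. Also
$(G_n(f)-\mm_n(f))/\vv_n(f,f)^{1/2}$ tends to $N(0,1)$ whenever $\liminf\vv_n(f,f)>0$.

The proof rests on two bounds that hold for every $n$. They concern the normalized characteristic
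polynomial
\[
\Phi(z)=\det(1-S_n/z)\exp\Big(-p\int\log(1-\lambda/z)\,dF_n^0(\lambda)\Big).
\]

\begin{thm}\label{finite}
Let $S_n$ be as in Definition~\ref{def}.
\begin{itemize}
\item[(i)] For $z\notin\R$, we have $\E|\Phi(z)|^2\le C\,(1-d(z,\bar z))^{-10}$, where $C$ depends
only on $\E|x|^4$.
\item[(ii)] If $f\in C^1_c(\R)$ is supported in $[-r,r]$, then $\E|G_n(f)|\le C_r\|f\|_*$.
\end{itemize}
\end{thm}

The H\"older exponent one in Theorem~\ref{main} cannot be lowered.

\begin{thm}\label{counter}
There are matrices as in Definition~\ref{def}, with $p=m_1=m_2=n$, $\tau=0$, $T_{2n}=I_n$, $A$
diagonal, $F^A\to\delta_1$ and standard complex Gaussian entries, and a compactly supported $f$ with
$\omega(f,\eta)=O(\eta\log^3(1/\eta))$, such that $G_n(f)\to+\infty$ in probability along a
subsequence.
\end{thm}

In this example $\Theta=0$, so there is no bias term. Yet $G_n(f)$ cannot be approximated by centered
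Gaussian laws, whatever their variances.

\begin{remark}
The fourth moment is also necessary. For $T_{1n}=T_{2n}=I_n$, $\tau=0$ and $f(\lambda)=\lambda$ we have
$G_n(f)=n^{-1}\sum_{j,k}(|x_{jk}|^2-1)$, which is tight only if $\E|x|^4<\infty$. Since
$H^{3/2+\varepsilon}\subset C^{1+\varepsilon}$, our class of test functions contains those of
\cite{MS,NY}. Part (ii) of Theorem~\ref{main} extends the absence of outliers in \cite{Yin} to two
general factors and four moments, but in probability rather than almost surely.
\end{remark}

\begin{remark}
Theorems~\ref{main} and~\ref{counter} leave a logarithmic gap. We do not decide whether the CLT holds
for every $C^1$ or every Lipschitz function. Also, Theorem~\ref{counter} is about the centering by
$F_n^0$. It makes no claim about $\tr f(S_n)-\E\tr f(S_n)$.
\end{remark}

\subsection{Organization of the Paper and Method}
Section~\ref{app} gives an application to white noise tests, and Section~\ref{proof} proves
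Theorems~\ref{main} and~\ref{finite}. The Appendix contains the proof of Theorem~\ref{counter} and
the auxiliary lemmas.

We use neither a local law nor a martingale decomposition of the resolvent. Several ingredients are
borrowed. Moments of characteristic polynomials with general entries were studied by G\"otze and
K\"osters \cite{GK}, and through Grassmann variables by T.~Shcherbina \cite{TS}. Bordenave,
Chafa\"\i\ and Garc\'\i a-Zelada \cite{BCG} combined a second moment bound, truncation and convergence
of coefficients to treat the characteristic polynomial outside the spectrum. Second moments are used
to control logarithmic potentials of non-Hermitian matrices in \cite{HS}. The Helffer--Sj\"ostrand
formula is used as in \cite{NY}, and outliers are excluded by smooth test functions as in \cite{HT}.
The new point is Theorem~\ref{finite}(i), which holds arbitrarily close to the spectrum with no
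dependence on the dimensions.

\section{An application to high dimensional white noise tests}\label{app}

\subsection{The test problem}
Under the null hypothesis we observe $\varepsilon_t=T_{1n}\mathbf x_t\in\R^p$, $t=1,\dots,n$, where
$\mathbf x_t$ is the $t$-th column of a real matrix $X_n$ as in Definition~\ref{def}(a). Fix a lag
$h\ge1$, and let
\[
\widehat\Sigma_h=\frac1n\sum_{t\le n-h}\varepsilon_{t+h}\varepsilon_t^\T,\qquad
S_n=\tfrac12\big(\widehat\Sigma_h+\widehat\Sigma_h^\T\big).
\]
This is our model with $\tau=0$ and $B_{kk'}=\frac12 1_{\{|k-k'|=h\}}$. The test of \cite{LYZ} rejects
for large $\tr S_n^2$; see also \cite{LLYY}.

\subsection{The null distribution}
Theorem~\ref{main} applies to the statistics $\tr|S_n|^s$ for every real $s>1$, although
$|\lambda|^s$ is in general not analytic at the origin. For $s=2$ the parameters take the following
form, for any number $m_1$ of latent variables and any kurtosis. Put $a_s=n^{-1}\tr A^s$ and
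$a^\circ=n^{-1}\sum_jA_{jj}^2$.

\begin{thm}
If $T_{1n}$ is real, $\|A\|\le K$, $a_1\le K$ and $\liminf a_2>0$, then under the null hypothesis
\[
\frac{\tr S_n^2-\frac12(n-h)a_1^2-\frac12a_2}
{\big(a_2^2+3a_1^2a_2+\kappa_xa_1^2a^\circ\big)^{1/2}}\xrightarrow{d}N(0,1).
\]
\end{thm}

\begin{proof}
We have $B_{kk}=0$ and $b_2:=n^{-1}\tr B^2=(n-h)/(2n)$. Moreover $n^{-1}\tr B^4\to3/8$ and
$n^{-1}\sum_k(B^2)_{kk}^2\to1/4$. Expanding \eqref{dyson} at infinity gives
\[
b=-a_1b_2/z+O(z^{-2}),\quad P=-A/z+O(z^{-3}),\quad R=-B-a_1B^2/z+O(z^{-2}).
\]
Hence $p\int\lambda^2dF_n^0=na_1^2b_2$. Here $\alpha_x=1$ and $\tilde d=d$. By \eqref{mv},
$\mm_n(\lambda^2)$ is $-2$ times the coefficient of $z^{-2}$ in $\Theta$, which gives $a_2b_2$.
Likewise $\vv_n(\lambda^2,\lambda^2)$ is $4$ times the coefficient of $z^{-2}w^{-2}$ in $\Psi$, which gives
\[
4a_2^2b_2^2+8a_1^2a_2\,n^{-1}\tr B^4+4\kappa_xa_1^2a^\circ\,n^{-1}\sum_k(B^2)_{kk}^2 .
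\]
This is at least $a_2^2+o(1)$, because $\kappa_x\ge-2$ and $a^\circ\le a_2$. Now apply
Theorem~\ref{main}.
\end{proof}

\section{Proof of the main theorem}\label{proof}
The argument has four steps.
\begin{description}
\item[Step 1.] Subsection~\ref{s1} gives an exact formula for the moments of $\Phi$.
\item[Step 2.] Subsection~\ref{s2} bounds the second moment, which is Theorem~\ref{finite}(i).
\item[Step 3.] Subsection~\ref{s3} derives the CLT for polynomials from the same formula.
\item[Step 4.] Subsection~\ref{s4} proves Theorem~\ref{finite}(ii) and passes to general test functions.
\end{description}
We shall use the following deterministic facts, proved in Subsection~\ref{pdet}.

\begin{lemma}\label{det}
\begin{itemize}
\item[(i)] For $z\in\C^+$, the system \eqref{dyson} has a unique solution in $(\C^+)^2$, and it is
analytic in $z$.
\item[(ii)] There is $L=L(K)$ such that $a,b,P,R$ extend analytically to $\{|z|\ge L\}\cup\{\infty\}$, where
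\[
|z|\,\|P\|+\|R\|\le C,\qquad|z|\,\|P\|_F+\|R\|_F\le C\sqrt n,\qquad d(z,\bar z)\le\min(1/4,\,C|z|^{-2}).
\]
The distribution $F_n^0$ exists and is supported in $(-L,L)$.
\item[(iii)] For $z\notin\R$, we have $d(z,\bar z)=n^{-2}\|P\|_F^2\|R\|_F^2\le1-c\min(1,|\Im z|^2)$.
\item[(iv)] The bounds \eqref{cont} hold.
\end{itemize}
\end{lemma}

\subsection{An exact formula for the moments of $\Phi$}\label{s1}
Let $W=\begin{pmatrix}bI&X_n/\sqrt n\\X_n^*/\sqrt n&aI\end{pmatrix}$. We first show that
\begin{equation}\label{phi}
\Phi(z)=e^{-nab}\det\big(1+(P\oplus R)W\big).
\end{equation}
Multiplying $1+(P\oplus R)W$ on the left by $(1+(b+\tau)A/z)\oplus(1+aB)$ gives
\[
\begin{pmatrix}1+\tau A/z&-AX_n/(z\sqrt n)\\-BX_n^*/\sqrt n&1\end{pmatrix},
\]
whose determinant is $\det(1-S_n/z)$. Furthermore
\[
e^{nab}\det\big(1+(b+\tau)A/z\big)\det(1+aB)=\exp\Big(p\int\log(1-\lambda/z)\,dF_n^0\Big).
\]
Indeed, both sides equal $1$ at infinity. By \eqref{dyson}, the terms with $a'$ and $b'$ cancel in the
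logarithmic derivative of the left side. So both logarithmic derivatives equal
$\tr[(z+(b+\tau)A)^{-1}-z^{-1}]$. This proves \eqref{phi}.

We now use Gaussian expectations $\la\cdot\ra$ on a Grassmann algebra; the facts needed are listed in
Lemma~\ref{grass}. Fix $z_1,\dots,z_q$, and let $\mathcal A=\{1+,1-,\dots,q+,q-\}$, in this order. Take
anticommuting generators $\xi_j^\sigma$ and $\zeta_k^\sigma$ for $j\le m_1$, $k\le m_2$,
$\sigma\in\mathcal A$. Their covariances are
\[
\la\xi_j^{l+}\xi_{j'}^{l-}\ra=P(z_l)_{j'j},\qquad\la\zeta_k^{l+}\zeta_{k'}^{l-}\ra=R(z_l)_{kk'},
\]
and all those not determined by antisymmetry are zero. For $I\subset\mathcal A$ put
\[
U_I=\sum_j\prod_{\sigma\in I}\xi_j^\sigma,\qquad V_I=\sum_k\prod_{\sigma\in I}\zeta_k^\sigma ,
\]
with the products in increasing order, \emph{except} that for $|I|=2$ we subtract the expectations. These
expectations vanish unless $I=I_l:=\{l+,l-\}$, when they are $na(z_l)$ and $nb(z_l)$.

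In \eqref{phi} at $z=z_l$, replace $x_{jk}$ and $\bar x_{jk}$ by commuting indeterminates $y_{jk}^{l+}$ and
$y_{jk}^{l-}$, and call the result $\Phi_l$. Apply Lemma~\ref{grass}(i) with
$\bar\psi=(\xi^{l+},-\zeta^{l-})$ and $\psi=(\xi^{l-},\zeta^{l+})$. This gives
\begin{equation}\label{rep}
\prod_{l=1}^q\Phi_l=\Big\la\exp\Big(n^{-1/2}\sum_{j,k,\sigma}y_{jk}^\sigma\xi_j^\sigma\zeta_k^\sigma
+\sum_l\big[b(z_l)U_{I_l}+a(z_l)V_{I_l}+na(z_l)b(z_l)\big]\Big)\Big\ra .
\end{equation}
In particular the product is affine in each $y_{jk}^\sigma$.

Let $(\mu_I)_{I\subset\mathcal A}$ be complex numbers with $\mu_\emptyset=1$, $\mu_{\{\sigma\}}=0$ and
$\mu_{I_l}=1$. Define a linear functional $\mathbb E$ on such polynomials by
\[
\mathbb E\prod_{j,k}\prod_{\sigma\in I_{jk}}y_{jk}^\sigma=\prod_{j,k}\mu_{I_{jk}} .
\]
The true expectation is of this form when the required moments exist, but it will be useful to allow
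other choices. The cumulants $\kappa_I$ are defined by
$\sum_I\mu_It^I=\exp(\sum_{I\ne\emptyset}\kappa_It^I)$, where $t^I=\prod_{\sigma\in I}t_\sigma$ and the
$t_\sigma$ commute and have square zero.

\begin{prop}\label{exact}
We have
\begin{equation}\label{key}
\mathbb E\prod_{l=1}^q\Phi_l=
\Big\la\exp\Big(\sum_{|I|\ge2}(-1)^{\binom{|I|}2}\kappa_I\,n^{-|I|/2}\,U_IV_I\Big)\Big\ra .
\end{equation}
\end{prop}

\begin{proof}
For each $(j,k)$, use the definition of $\kappa_I$ in \eqref{rep} with
$t_\sigma=n^{-1/2}\xi_j^\sigma\zeta_k^\sigma$. Moving the $\xi$'s to the left of the $\zeta$'s in $t^I$
produces the sign $(-1)^{\binom{|I|}2}$. Summing over $j,k$ gives the stated term for each $I\ne I_l$.
For $I=I_l$ it gives $-n^{-1}(U_I+na)(V_I+nb)$. Together with the bracket in \eqref{rep}, this is
$-n^{-1}U_IV_I$.
\end{proof}

\subsection{The second moment}\label{s2}
Take $q=2$, $z_1=z$ and $z_2=\bar z$, and write $d=d(z,\bar z)$. Let
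\[
\varphi_0=1,\qquad\varphi_1(x)=x,\qquad\varphi_2(x)=\bar x,\qquad\varphi_3(x)=|x|^2-1 .
\]
Since $\Phi(z)$ is affine in each $x_{jk}$ and each $\bar x_{jk}$, we can write
$\Phi(z)=\sum_{\mathbf s}c_{\mathbf s}\prod_{j,k}\varphi_{s_{jk}}(x_{jk})$, where the coefficients do not
depend on the law of $x$. For a complex $3\times3$ matrix $\Gamma$ put
\[
Z(\Gamma)=\sum_{\mathbf s,\mathbf s'}c_{\mathbf s}\overline{c_{\mathbf s'}}
\prod_{j,k}(1\oplus\Gamma)_{s_{jk}s'_{jk}} .
\]
This is the quadratic form of a tensor power of $1\oplus\Gamma$. Therefore
\begin{equation}\label{mono}
0\le Z(\Gamma)\le Z(\Gamma')\ \text{ if }0\le\Gamma\le\Gamma',\qquad\text{and}\qquad
|Z(\Gamma)|\le Z(\|\Gamma\|I)\ \text{ for all }\Gamma .
\end{equation}
Suppose $X$ and $X'$ are built from i.i.d.\ copies of a pair $(x,x')$ of standardized variables with
finite fourth moments. Then
\begin{equation}\label{gram}
\E\,\Phi_X(z)\overline{\Phi_{X'}(z)}=Z\big(\Gamma(x,x')\big),\qquad
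\Gamma(x,x')=\big(\E\,\varphi_s(x)\overline{\varphi_{s'}(x')}\big)_{s,s'=1}^3 .
\end{equation}

For any $\Gamma$, we have $Z(\Gamma)=\mathbb E\,\Phi_1\Phi_2$ for a functional $\mathbb E$ as in
Subsection~\ref{s1}, because $\Phi(\bar z)=\overline{\Phi(z)}$. Its cumulants are the following.
\begin{itemize}
\item The pairs $I_1$ and $I_2$ have cumulant $1$. The other four pairs have cumulants
$\Gamma_{11},\Gamma_{12},\Gamma_{21},\Gamma_{22}$.
\item The four triples have cumulants $\Gamma_{13},\Gamma_{23},\Gamma_{31},\Gamma_{32}$.
\item $\kappa_{\mathcal A}=\Gamma_{33}-\Gamma_{11}\Gamma_{22}-\Gamma_{12}\Gamma_{21}$.
\end{itemize}
We first treat the case where the third cumulants vanish.

\begin{lemma}\label{block}
Suppose that $\Gamma_{13}=\Gamma_{23}=\Gamma_{31}=\Gamma_{32}=0$, and that $|\Gamma_{ss'}|\le\rho$ for
$s,s'\le2$, where $\rho\ge1$ and $\rho\sqrt d<1$. Then
\[
|Z(\Gamma)|\le\exp\big(e^2|\kappa_{\mathcal A}|\big)\,(1-\rho\sqrt d)^{-6}.
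\]
\end{lemma}

\begin{proof}
For each of the six pairs $I$, choose $s_I,s_I'\in\C$ such that
\[
s_Is_I'=-\kappa_I/n,\qquad|s_I|^2\|P\|_F^2=|s_I'|^2\|R\|_F^2=|\kappa_I|\sqrt d .
\]
This is possible because $\|P\|_F\|R\|_F=n\sqrt d$. Let $g=(g_I)$ be independent standard complex Gaussian
variables. The elements $U_I$ and $V_I$ are even, so
\[
\exp(-\kappa_IU_IV_I/n)=\E_g\exp(s_Ig_IU_I+s_I'\bar g_IV_I).
\]
Put $Q_1=\sum_Is_Ig_IU_I$ and $Q_2=\sum_Is_I'\bar g_IV_I$. The $\xi$'s and $\zeta$'s are uncorrelated, so
\eqref{key} becomes
\begin{equation}\label{hs}
Z(\Gamma)=\E_g\sum_{m\ge0}\frac{\kappa_{\mathcal A}^m}{m!\,n^{2m}}
\big\la e^{Q_1}U_{\mathcal A}^m\big\ra\big\la e^{Q_2}V_{\mathcal A}^m\big\ra .
\end{equation}

We apply Lemma~\ref{carleman} to $Q_1$, which is a quadratic form minus its expectation. The matrix
$\Omega$ of this form has $4\times4$ blocks, with $\pm s_Ig_I$ times the identity in the two positions
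given by $I$. The covariance $\mathbf C$ of the $\xi$'s has one nonzero block in each block row and each
block column. That block is $\pm P(z_l)$ or its transpose. Hence
\[
\|\mathbf C\Omega\|_F^2=2\sum_I|s_Ig_I|^2\|P\|_F^2\le2\rho\sqrt d\,\|g\|^2 .
\]
The matrix $P$ is normal and $P(\bar z)=P(z)^*$. So the column of $\mathbf C$ indexed by $\xi_j^\sigma$ has
norm $\|P\mathbf e_j\|$ for every $\sigma$. Expanding $U_{\mathcal A}^m$ into monomials, we obtain
\[
\big|\la e^{Q_1}U_{\mathcal A}^m\ra\big|
\le e^{\rho\sqrt d\|g\|^2/2}\Big(\sum_je\,\|P\mathbf e_j\|^2\Big)^m
=e^{\rho\sqrt d\|g\|^2/2}\big(e\,\|P\|_F^2\big)^m .
\]
The same bound holds for the second factor, with $R$ in place of $P$. Thus \eqref{hs} is bounded by
$\exp(e^2|\kappa_{\mathcal A}|d)\,\E_ge^{\rho\sqrt d\|g\|^2}$. Finally $d<1$ and
$\E_ge^{\rho\sqrt d\|g\|^2}=(1-\rho\sqrt d)^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}(i)]
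Let $\Gamma_t$ be $\Gamma(x,x)$ with its entries $13,23,31,32$ multiplied by $t$. We need to bound
$Z(\Gamma_1)$.

If $|I|=3$, then $U_I$ is odd, so $(U_IV_I)^2=0$. There are four triples, and $t$ enters \eqref{key} only
through their cumulants. Hence \emph{$t\mapsto Z(\Gamma_t)$ is a polynomial of degree at most four.}

The Gram matrix $\Gamma_1$ is nonnegative. So is $\Gamma_{-1}=2\Gamma_0-\Gamma_1$, which is unitarily
equivalent to it. Therefore $0\le\Gamma_t\le(1+t)\Gamma_0$ for $0\le t\le1$. Put $\epsilon=1-\sqrt d$. For
$0\le t\le\epsilon/2$ we have $1-(1+t)\sqrt d\ge\epsilon/2$. So \eqref{mono} and Lemma~\ref{block} give
\[
0\le Z(\Gamma_t)\le Z\big((1+t)\Gamma_0\big)\le C\epsilon^{-6}.
\]
Lagrange interpolation at five equally spaced points of $[0,\epsilon/2]$ now yields
$Z(\Gamma_1)\le C\epsilon^{-10}$. Since $\epsilon\ge(1-d)/2$, the proof is complete.
\end{proof}

\subsection{Polynomial test functions}\label{s3}

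\begin{prop}\label{poly}
For every real polynomial $f$, we have
$\E e^{iG_n(f)}-e^{i\mm_n(f)-\vv_n(f,f)/2}\to0$.
\end{prop}

Near infinity, $\Phi(z)=1+\sum_{k\ge1}\phi_kz^{-k}$ and
$\log\Phi(z)=-\sum_{k\ge1}G_n(\lambda^k)z^{-k}/k$. Hence $G_n(\lambda^k)$ is a fixed polynomial in
$\phi_1,\dots,\phi_k$.

\subsubsection{Truncation}
Let $x'$ be the standardized version of $x1_{\{|x|\le M\}}$, so that $x'\to x$ in $L^4$ as $M\to\infty$.
Put $\rho=\|\Gamma(x,x)\|+1$. By Lemma~\ref{det}(ii), there is $L'\ge L$ such that
$\rho\sqrt{d(z,\bar z)}\le1/2$ on $|z|=L'$. On this circle, \eqref{mono} and Lemma~\ref{block} give
$|Z(\Gamma)|\le C$ for all $\|\Gamma\|\le\rho$. By Cauchy's estimate, the polynomial $Z$ is Lipschitz near
$\Gamma(x,x)$, uniformly in $n$ and $z$. The four matrices $\Gamma(\cdot,\cdot)$ formed from $x$ and $x'$
all tend to $\Gamma(x,x)$. So \eqref{gram} gives
\[
\lim_{M\to\infty}\ \sup_n\ \sup_{|z|=L'}\E|\Phi_X(z)-\Phi_{X'}(z)|^2=0 .
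\]
Thus each $\phi_k$ is bounded in $L^2$, and truncation changes it by an amount that is small in $L^2$
uniformly in $n$. Hence the change in $G_n(f)$ is small in probability, uniformly in $n$. Also, the
expressions \eqref{mv} are continuous in $(\alpha_x,\kappa_x)$, uniformly in $n$. We may therefore assume
that $x$ is bounded.

\subsubsection{Convergence of moments}
We claim that for each $q$, each Laurent coefficient in $z_1^{-1},\dots,z_q^{-1}$ of
\begin{equation}\label{moments}
\E\prod_{l=1}^q\Phi(z_l)-\prod_l\big(1-d(z_l,z_l)\big)^{-1/2}\prod_{l<l'}e^{\Psi(z_l,z_{l'})}
\end{equation}
tends to zero.

Expand the exponential in \eqref{key}. Up to a constant factor, a typical term is
\[
\Big\la\prod_{r=1}^mn^{-|J_r|/4}U_{J_r}\Big\ra\Big\la\prod_{r=1}^mn^{-|J_r|/4}V_{J_r}\Big\ra,
\qquad J_r\subset\mathcal A,\quad|J_r|\ge2 .
\]
Since $P(\infty)=0$, a given Laurent coefficient receives contributions only from boundedly many such
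terms. By Wick's rule, each of the two expectations is a signed sum over multigraphs on $\{1,\dots,m\}$ in
which vertex $r$ has degree $|J_r|$. The centering of $U_J$ and $V_J$ for $|J|=2$ removes exactly the graphs
having a component that is a single loop.

After taking Laurent coefficients, each edge carries a factor $n^{-1/2}$ and a matrix. By
Lemma~\ref{det}(ii), this matrix has spectral norm $O(1)$ and Frobenius norm $O(\sqrt n)$. By
Lemma~\ref{graph}, every component contributes $O(1)$. It contributes $O(n^{-1/2})$ unless it is a double
edge on two vertices, or one vertex with two loops.

So, up to $o(1)$, we may make the following replacements in \eqref{key}. For $|I|=4$, replace $U_I$ and $V_I$
by their expectations. Drop all other terms with $|I|\ge3$. For $|I|=2$, evaluate products of the $U_I$, and
of the $V_I$, by summing over pairings, as for commuting Gaussian variables.

For a pair $I$, the covariance $\la U_IU_{I'}\ra$ vanishes unless $I'$ is obtained from $I$ by reversing both
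signs. The result therefore factorizes, with the following factors, where $l<l'$.
\begin{itemize}
\item For $I=I_l$ we have $\kappa_I=1$ and $\la U_I^2\ra\la V_I^2\ra=n^2d(z_l,z_l)$. The factor is
\[
\sum_{s\ge0}\frac{((2s-1)!!)^2}{(2s)!}d(z_l,z_l)^s=\big(1-d(z_l,z_l)\big)^{-1/2}.
\]
\item For $I=\{l+,l'-\}$ we have $\kappa_I\kappa_{I'}=1$ and
$\la U_IU_{I'}\ra\la V_IV_{I'}\ra=n^2d(z_l,z_{l'})$. The factor is $\sum_sd(z_l,z_{l'})^s$.
\item For $I=\{l+,l'+\}$ we have $\kappa_I\kappa_{I'}=\alpha_x$ and
$\la U_IU_{I'}\ra\la V_IV_{I'}\ra=n^2\tilde d(z_l,z_{l'})$. The factor is
$\sum_s(\alpha_x\tilde d(z_l,z_{l'}))^s$.
\item For $|I|=4$, the expectation $\la U_I\ra$ vanishes unless $I=I_l\cup I_{l'}$. Then $\kappa_I=\kappa_x$,
and the factor is $\exp(\kappa_xd^\circ(z_l,z_{l'}))$.
\end{itemize}
This proves the claim.

Now $-\frac12\log(1-d(z,z))=\Theta(z)+\frac12\Psi(z,z)$. So the second term in \eqref{moments} is the
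expression that Wick's rule assigns to $\E\prod_le^{Y(z_l)}$, for a Gaussian series $Y$ with mean $\Theta$ and
covariance $\Psi$. The coefficients of $\Theta$ and $\Psi$ are bounded in $n$, and we may pass to a subsequence
along which they converge. Then all joint moments of the $\phi_k$ converge to those of the coefficients of $e^Y$.
Hence all joint moments of the coefficients of $\log\Phi$ converge to those of $Y$. Since
$G_n(f)=-\frac1{2\pi i}\oint f'\log\Phi\,dz$ over a large circle, the method of moments proves
Proposition~\ref{poly}.\qed

\subsection{General test functions}\label{s4}

\subsubsection{Proof of Theorem~\ref{finite}(ii)}
Let $u(z)=\log|\Phi(z)|=\int\log|z-\lambda|\,dG_n(\lambda)$. We have
$\E u_+\le\frac12\log(1+\E|\Phi|^2)$. So Theorem~\ref{finite}(i) and Lemma~\ref{det} give
\begin{equation}\label{plus}
\E u_+(z)\le C\log\big(2+|\Im z|^{-1}\big),\qquad\text{and}\qquad\E u_+(z)\le C\ \text{ for }|z|\ge L .
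\end{equation}
The negative part is controlled by mean value identities. For $\rho\ge L$, Jensen's formula reads
\[
\frac1{2\pi}\int_0^{2\pi}u(\rho e^{i\vartheta})\,d\vartheta=\sum_{i=1}^p\log_+\frac{|\lambda_i(S_n)|}\rho\ge0 .
\]
Taking $\rho=L$ shows that
\begin{equation}\label{tight}
\Prob(\|S_n\|>r)\le C/\log(r/L),\qquad r>L .
\end{equation}
Since $|u|=2u_+-u$, we also get $\E\int_0^{2\pi}|u(\rho e^{i\vartheta})|\,d\vartheta\le C$ for all $\rho\ge L$.
The function $u$ is harmonic in $\C^+$. Averaging over discs of radius $L$ therefore gives $\E|u(iy)|\le C$ for
$2L\le y\le2L+2$.

For $0<\eta\le2$, the function $u$ is bounded on $\{\Im z\ge\eta\}$, because $G_n$ has total mass zero. Hence
\[
u\big(i(2L+\eta)\big)=\frac{2L}\pi\int_\R\frac{u(t+i\eta)}{t^2+4L^2}\,dt .
\]
Using $|u|=2u_+-u$ and \eqref{plus} once more, we find
\[
\E\int_\R\frac{|u(t+i\eta)|}{t^2+4L^2}\,dt\le C\log(2+1/\eta).
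\]
Let $M_n(z)=\int(\lambda-z)^{-1}dG_n(\lambda)$. Then $|M_n|=|\nabla u|$. At $z=t+i\eta$, this is at most
$C\eta^{-3}$ times the integral of $|u|$ over the disc of radius $\eta/2$ about $z$. Consequently
\begin{equation}\label{law}
\E\int_{-r}^r|M_n(t+i\eta)|\,dt\le C_r\,\eta^{-1}\log(2/\eta),\qquad0<\eta\le1 .
\end{equation}

Let $f$ be real and supported in $[-r,r]$. Take a smooth probability density $\varrho$ supported in $[-1,1]$,
and put $\varrho_\eta=\eta^{-1}\varrho(\cdot/\eta)$. Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$
on $[1,\infty)$. Define
\[
\tilde f(t+i\eta)=\chi(\eta)\big[f(t)+i\eta\,(f'*\varrho_\eta)(t)\big].
\]
Applied to the bracket, $2\bar\partial=\partial_t+i\partial_\eta$ gives
\[
(f'-f'*\varrho_\eta)+i\eta\,\partial_t(f'*\varrho_\eta)-\eta\,\partial_\eta(f'*\varrho_\eta).
\]
Each of these terms is $O(\omega(f',\eta))$. Also $\|f\|_\infty+\|f'\|_\infty\le C_r\,\omega(f',1/2)$. Hence
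$|\bar\partial\tilde f|\le C_r\,\omega(f',\eta)$. The Helffer--Sj\"ostrand (Cauchy--Pompeiu) formula gives
\[
G_n(f)=\frac2\pi\,\Re\int_{\C^+}\bar\partial\tilde f(z)\,M_n(z)\,dt\,d\eta ,
\]
and \eqref{law} completes the proof.\qed

\subsubsection{Completion of the proof of Theorem~\ref{main}}
First let $f\in C^1_c(\R)$ with $\|f\|_*<\infty$. Choose $r>L$ with $\supp f\subset(-r,r)$. Let $\chi_r$ be a
smooth function equal to $1$ on $[-r,r]$ and supported in $[-2r,2r]$.

The modulus of continuity of $(f-f*\varrho_\delta)'$ at $\eta$ is at most
$2\min(\omega(f',\eta),\omega(f',\delta))$. So $\|f-f*\varrho_\delta\|_*\to0$ as $\delta\to0$, by dominated
convergence. Approximating $f*\varrho_\delta$ in $C^2[-2r,2r]$, we find polynomials $g$ for which
$\|f-\chi_rg\|_*$ is arbitrarily small.

On the event $\|S_n\|\le r$ we have $G_n(g)=G_n(\chi_rg)$. By Theorem~\ref{finite}(ii) and \eqref{tight},
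\[
\big|\E e^{iG_n(f)}-\E e^{iG_n(g)}\big|\le C_r\|f-\chi_rg\|_*+C/\log(r/L).
\]
By \eqref{cont}, the parameters $\mm_n$ and $\vv_n$ of $g$ approach those of $f$ uniformly in $n$ as
$\|f-\chi_rg\|_*\to0$. Apply Proposition~\ref{poly} to $g$. Then let $\|f-\chi_rg\|_*\to0$, and finally
$r\to\infty$. We conclude that
\begin{equation}\label{clt}
\E e^{iG_n(f)}-e^{i\mm_n(f)-\vv_n(f,f)/2}\to0 .
\end{equation}

For (ii), choose a smooth compactly supported $f\ge0$ that vanishes near $\cK$ and equals $1$ on
$[-r,r]\setminus O$. For large $n$ we have $G_n(f)=\tr f(S_n)$, and $\mm_n(f)=\vv_n(f,f)=0$ by \eqref{cont}.
Applying \eqref{clt} to the multiples of $f$ shows that $\tr f(S_n)\to0$ in probability. So the probability of
an eigenvalue in $[-r,r]\setminus O$ tends to zero. Letting $r\to\infty$ in \eqref{tight} gives (ii).

By (ii) and \eqref{cont}, only the values of the $f_l$ near $\cK$ matter in (i). So (i) follows from
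\eqref{clt} applied to $\sum_lt_lf_l$.\qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{det}}\label{pdet}
(i) Fix $z\in\C^+$ with $\Im z=\eta$. Write \eqref{dyson} as $a=h_1(b)$, $b=h_2(a)$. The rational functions
$h_1$ and $h_2$ map $\C^+$ into itself. Let $\mathbb D$ be the closure of $\C^+$ in the Riemann sphere. On
$\mathbb D$ we have $|h_1|\le K/\eta$, and $\Im h_1>0$ except that $h_1(\infty)=0$.

By Brouwer's theorem, $h_1\circ h_2$ has a fixed point in $\mathbb D$. It is not $0$, because $h_2(0)$ is
finite, so it lies in $\C^+$. It is unique by the Schwarz lemma, since $h_1\circ h_2$ is bounded.

Taking imaginary parts in \eqref{dyson} gives
\[
\Im a\ge n^{-1}\|P\|_F^2\,(\Im b+\eta/K),\qquad\Im b=n^{-1}\|R\|_F^2\,\Im a .
\]
Hence
\begin{equation}\label{stab}
d(z,\bar z)\le\frac{\Im b}{\Im b+\eta/K}<1 .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
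|d(z,w)|,\ |\tilde d(z,w)|,\ |d^\circ(z,w)|\le\sqrt{d(z,\bar z)\,d(w,\bar w)} .
\end{equation}
The derivative of $h_1\circ h_2$ at the fixed point is $d(z,z)\ne1$. So the implicit function theorem gives
analyticity.

(ii) We have
\[
h_2(a)+\tau=(\tau-n^{-1}\tr B)+a\,n^{-1}\tr B^2(1+aB)^{-1}.
\]
This function and its derivative are bounded by $C$ on the disc $|a|\le1/(2K)$. For $|z|\ge L/2$, with $L$
large, $h_1\circ h_2$ is therefore a contraction of this disc. Its fixed point is analytic in $z$, real for
real $z$, and $O(1/|z|)$. It agrees with $a(z)$ when $\Im z$ is large, since $|a(z)|\le K/\Im z$. This gives the
continuation and, after enlarging $L$, the stated bounds.

For each eigenvalue $\lambda$ of $T_{1n}T_{1n}^*$, the function $-(z+(b+\tau)\lambda)^{-1}$ maps $\C^+$ to itself
and behaves like $-1/z$ at infinity. It is thus the Stieltjes transform of a probability measure $\nu_\lambda$,
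supported in $(-L,L)$. The average of these measures is $F_n^0$.

(iii) The function $b$ maps $\C^+$ to itself, and
\[
b(z)=b(\infty)-n^{-2}\tr A\,\tr B^2\,z^{-1}+O(z^{-2})
\]
with $b(\infty)$ real. So $b-b(\infty)$ is the Stieltjes transform of a measure of mass at most $K^2$. Hence
$\Im b\le K^2/\eta$, and \eqref{stab} gives (iii).

(iv) Let $\mathcal U=\C\setminus\supp F_n^0$. Since $\nu_\lambda\le pF_n^0$, the functions $P$ and $a$ are analytic
on $\mathcal U$, and $R$ is meromorphic there. By \eqref{cs}, the singularities of $d,\tilde d,d^\circ$ at the poles
of $R$ are removable.

By the maximum principle, $|\tilde d(z,z)|<1$ on $\mathcal U$. So $\Theta$ is analytic on $\mathcal U$, satisfies
$\Theta(\bar z)=\overline{\Theta(z)}$, vanishes at infinity, and has $|\Im\Theta|\le C$. It follows that
$\Theta(z)=\pi^{-1}\int(t-z)^{-1}\Im\Theta(t+i0)\,dt$, and therefore
\[
\mm_n(f)=\frac1\pi\int_{\supp F_n^0}f'(t)\,\Im\Theta(t+i0)\,dt .
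\]
This gives the first bound in \eqref{cont}.

Now fix $w\notin\R$. By \eqref{cs}, $\Psi(\cdot,w)$ is bounded and analytic on $\mathcal U$. For $|\zeta|<1$ we have
$|\log(1-\zeta)|\le C\,\Re(1-\zeta)^{-1/2}$. So $|\Psi(\cdot,w)|$ has a positive harmonic majorant on $\C^\pm$. This
majorant is at most $C$ on $|z|\ge L$, because $d(z,\bar z)\le1/4$ there. The Poisson inequality for positive harmonic
functions and Fatou's lemma give
\[
\int_{-L}^L|\Psi(t\pm i0,w)|\,dt\le C,
\]
uniformly in $w$. Collapsing the contour onto the real axis, we see that $I(w)=\oint f'(z)\Psi(z,w)\,dz$ satisfies
$|I(w)|\le C\|f'\|_{(n)}$. Since $\Psi$ is symmetric, $I$ is analytic on $\mathcal U$. Collapsing the contour in
$\oint g'(w)I(w)\,dw$ gives the second bound in \eqref{cont}.\qed

\subsection{Proof of Theorem~\ref{counter}}
For large $n$, let $r=\lfloor\sqrt n/\log^2n\rfloor$ and $\ell_i=10+i/r$ for $i\le r$. Put
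$D=\diag(\ell_1,\dots,\ell_r)$, $A=D\oplus I_{n-r}$ and $T_{1n}=A^{1/2}$. Let $\gamma(y)=y^2/(y-1)$ and
$\gamma_i=\gamma(\ell_i)$. Each spike $\ell_i$ produces an eigenvalue near $\gamma_i$. We show that a positive
proportion of these eigenvalues miss $\supp F_n^0$ by a distance of order $n^{-1/2}$.

\emph{Gaps of $F_n^0$.} Let $\psi(y)=y+n^{-1}y\tr A(y-A)^{-1}$, so that $\psi'(y)=1-n^{-1}\tr A^2(y-A)^{-2}$. For
$y\in[\ell_i+20n^{-1/2},\,\ell_i+1/(2r)]$ we have
\[
\psi'(y)\ge1-\tfrac{121}{400}-\tfrac1{81}-Cr^2/n>0,\qquad
|\psi(y)-\gamma(y)|\le C\big(n^{-1/2}+r\log r/n\big).
\]
By Lemma~\ref{choi}, there is a constant $C_1$ such that $F_n^0$ gives no mass to the intervals
$\gamma_i+n^{-1/2}[C_1,C_1+3]$, $i\le r$.

\emph{The eigenvalues.} Let $Y$ consist of the first $r$ rows of $X_n$, and $Y'$ of the others. Put
$H=n^{-1}Y'^*Y'$. Then $S_n$ has the same spectrum as $H+n^{-1}Y^*DY$, and $\|H\|\le5$ outside an event of
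exponentially small probability. For $\lambda>\|H\|$, taking Schur complements shows that the number of eigenvalues
of $S_n$ above $\lambda$ is the number of positive eigenvalues of
\[
Q=n^{-1}Y(\lambda-H)^{-1}Y^*-D^{-1}.
\]
Take $\lambda=\gamma_i+tn^{-1/2}$ with $t$ fixed. All estimates below are uniform in $i$.

Let $s(\lambda)=\int(\lambda-y)^{-1}dF(y)$, where $F$ is the Marchenko--Pastur law of ratio one. Then
$s(\gamma(y))=1/y$. By interlacing and Theorem~\ref{finite}(ii) with $A=B=I$,
\[
n^{-1}\tr(\lambda-H)^{-1}=s(\lambda)+O_P(r/n),\qquad n^{-1}\tr(\lambda-H)^{-2}=-s'(\lambda)+o_P(1).
\]
Given $H$, the entries of $Q$ have variance $O(1/n)$. By Lyapunov's theorem, $\sqrt nQ_{ii}$ is asymptotically normal
with mean $s'(\gamma_i)t$ and variance $|s'(\gamma_i)|$.

Let $\Lambda$ be diagonal, with $\Lambda_{ii}=\sqrt n$ and $\Lambda_{jj}=|1/\ell_i-1/\ell_j|^{-1}$ for $j\ne i$. Then
$\Sigma:=\sum_{j\ne i}\Lambda_{jj}\le Cr\log r=o(\sqrt n)$. In $\Lambda^{1/2}Q\Lambda^{1/2}$, the conditional
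variances of all entries other than $(i,i)$ add up to at most $C(\Sigma^2+\sqrt n\,\Sigma)/n=o(1)$. The conditional
means vanish off the diagonal, and equal $\operatorname{sign}(j-i)+o_P(1)$ at $(j,j)$ for $j\ne i$.

So, with probability $1-o(1)$, the matrix $Q$ has exactly $r-i+1_{\{Q_{ii}>0\}}$ positive eigenvalues. Apply this
with $t=C_1+1$ and $t=C_1+2$. It shows that $S_n$ has an eigenvalue in $\gamma_i+n^{-1/2}[C_1+1,C_1+2]$ with
probability at least some $c>0$.

\emph{The function.} Let $0\le\chi\le1$ be smooth, supported in $(C_1,C_1+3)$ and equal to $1$ on $[C_1+1,C_1+2]$. Put
\[
h_n(y)=\sum_{i\le r}\chi\big(\sqrt n(y-\gamma_i)\big).
\]
Then $G_n(h_n)=\tr h_n(S_n)$ has expectation at least $cr$. By the Gaussian Poincar\'e inequality, its variance is at most
\[
Cn^{-1}\E\tr\big(S_nh_n'(S_n)^2\big)\le C\,\E\,\#\{j:\lambda_j(S_n)>10\}\le Cr .
\]
Hence $g_n=n^{-1/2}(\log n)^3h_n$ satisfies $G_n(g_n)\ge c'\log n$ with probability tending to one.

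Choose $n_1<n_2<\cdots$ inductively. The function $g_{n_1}+\dots+g_{n_{l-1}}$ is smooth, so its statistic is tight in $n$
by Theorem~\ref{finite}(ii). We can therefore take $n_l\ge n_{l-1}^3$ so large that
\[
\Prob\big(G_{n_l}(g_{n_1}+\dots+g_{n_l})\ge l\big)\ge1-1/l .
\]
Let $f=\sum_lg_{n_l}$. The terms beyond the $l$-th change $G_{n_l}$ by at most
$2n_l\sum_{k>l}\|g_{n_k}\|_\infty$, which tends to zero. Thus $G_{n_l}(f)\to+\infty$ in probability. Finally, for small $\eta$,
\[
\omega(f,\eta)\le C\sum_l(\log n_l)^3\min(\eta,n_l^{-1/2})\le C\eta\log^3(1/\eta).
\]
This completes the proof.\qed

\subsection{List of auxiliary lemmas}

\subsubsection{Lemmas proved here}
The first is a Pfaffian form of Carleman's inequality for regularized determinants. We use the notation of
Lemma~\ref{grass}.

\begin{lemma}\label{carleman}
Let $Q=\frac12\sum_{i,j}\Omega_{ij}\psi_i\psi_j$ with $\Omega$ antisymmetric. Then
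\[
\big|\la e^{Q-\la Q\ra}\psi_{i_1}\cdots\psi_{i_m}\ra\big|\le
\exp\big(\tfrac14\|\mathbf C\Omega\|_F^2\big)\prod_{r=1}^m\big(e^{1/2}\|\mathbf C\mathbf e_{i_r}\|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $N=-\mathbf C\Omega$, so that $2\la Q\ra=\tr N$. By continuity we may assume that $1+N$ is invertible. Let
$s_1\ge\dots\ge s_\nu$ be its singular values. We may also assume that $m$ is even and that $J=\{i_1,\dots,i_m\}$ has $m$
elements. By Lemma~\ref{grass}(ii), the square of the left side is
\[
e^{-\Re\tr N}\,|\det(1+N)|\,\big|\det\big[((1+N)^{-1}\mathbf C)_{J,J}\big]\big| .
\]
The $m$-th exterior power of $(1+N)^{-1}$ has norm $\prod_{i>\nu-m}s_i^{-1}$. By Hadamard's inequality, the last display is
thus at most
\[
e^{-\Re\tr N}\prod_{i\le\nu-m}s_i\ \prod_{i\in J}\|\mathbf C\mathbf e_i\| .
\]
Use $s_i\le e^{(s_i^2-1)/2}$ for $i\le\nu-m$, and $1\le e^{1/2}e^{(s_i^2-1)/2}$ for the other $m$ indices. Since
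$\sum_i(s_i^2-1)/2=\Re\tr N+\|N\|_F^2/2$, the lemma follows.
\end{proof}

Sums over graphs as in the next lemma were studied by Mingo and Speicher \cite{MiSp}. We need a version that does not
involve the size of the matrices.

\begin{lemma}\label{graph}
Fix a connected multigraph, with loops allowed, that has $k$ edges and all degrees at least two, and is not a single
loop. To each edge $\mathsf e=(v,v')$ attach a matrix $M^{\mathsf e}$ with $\|M^{\mathsf e}\|=O(1)$ and
$\|M^{\mathsf e}\|_F=O(\sqrt n)$. Then
\[
\sum_{(j_v)}\ \prod_{\mathsf e=(v,v')}M^{\mathsf e}_{j_vj_{v'}}=O(n^{k/2}).
\]
The sum is $O(n^{(k-1)/2})$ unless the graph is a double edge on two vertices, or one vertex with two loops.
\end{lemma}

\begin{proof}
Regard a loop as a factor depending on one index. If every index occurs in at least two factors, the sum is at most the
product of the $\ell^2$ norms of the factors. This follows by summing out one index at a time with the Cauchy--Schwarz
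inequality. Every vertex meets at least two distinct edges, so the first bound holds.

If every vertex meets at least three distinct edges, bound one factor by its supremum, which is $O(1)$, and apply the
same inequality to the rest.

Otherwise some vertex meets exactly two edges. If both are loops, we are in an excluded case. If not, sum over the index
of this vertex. The two factors merge into a matrix product, the diagonal of one, or a matrix applied to a vector. The new
factor has $\ell^2$ norm $O(\sqrt n)$. Unless the graph is a double edge, each remaining index still occurs in at least
two of the $k-1$ factors.
\end{proof}

\subsubsection{Known lemmas}

\begin{lemma}[Gaussian Grassmann calculus; see {\cite[Appendix A]{CSS}}]\label{grass}
Let $\psi_1,\dots,\psi_\nu$ be anticommuting generators, and let $\mathbf C$ be a complex antisymmetric matrix. Define the
linear functional $\la\cdot\ra$ with covariance $\mathbf C$ by Wick's rule:
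$\la\psi_{i_1}\cdots\psi_{i_m}\ra=\operatorname{Pf}(\mathbf C_{i_ri_s})_{r,s\le m}$, which is $1$ for $m=0$ and $0$ for odd $m$.
\begin{itemize}
\item[(i)] Suppose the generators are $\bar\psi_i,\psi_i$, with $\la\bar\psi_i\psi_j\ra=M_{ji}$ and
$\la\psi_i\psi_j\ra=\la\bar\psi_i\bar\psi_j\ra=0$. Then $\la\exp\sum_{i,j}W_{ij}\bar\psi_i\psi_j\ra=\det(1+MW)$.
\item[(ii)] Let $Q=\frac12\sum_{i,j}\Omega_{ij}\psi_i\psi_j$ with $\Omega$ antisymmetric. Then
$\la e^Q\ra^2=\det(1-\mathbf C\Omega)$. If this is nonzero, then $\la e^Q\,\cdot\,\ra/\la e^Q\ra$ is the functional with
covariance $(1-\mathbf C\Omega)^{-1}\mathbf C$.
\end{itemize}
\end{lemma}

Both identities are rational in the entries of the covariance, so they do not require it to be invertible.

\begin{lemma}[Silverstein and Choi \cite{SC}]\label{choi}
Let $p=m_1=m_2=n$, $B=I_n$ and $\tau=0$, and put $\psi(y)=y+n^{-1}y\tr A(y-A)^{-1}$. If $y>0$ is not an eigenvalue of $A$
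and $\psi'(y)>0$, then $\psi(y)\notin\supp F_n^0$.
\end{lemma}

\end{document}
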